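\documentclass{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\II}{\mathds{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\begin{document}

\title[Imprecise copulas]{A short solution to the problem of finding a copula inside an imprecise copula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62H05, 60E05}

\begin{abstract}
In this paper we give a short proof of the theorem of Omladi\v{c} and Stopar (Fuzzy Sets and Systems, \textbf{393} (2020), 96--112) that there is an imprecise copula $(A,B)$ such that no copula $C$ satisfies $A\leqslant C\leqslant B$. Our two bounds come from $7\times7$ matrices that differ only in their four corner entries. The axioms of an imprecise copula can be read off these matrices, so that defects of quasi-copulas are not needed. We also derive, from a single lemma, the criteria of the same authors for an order interval of quasi-copulas to contain a copula and for its bounds to be the envelopes of the copulas it contains.
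\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Sklar \cite{Skla}, the dependence between two random variables is described by a copula (see the monograph \cite{Nels}). If this copula is only known to belong to a certain set, it is natural to record the pointwise infimum and supremum of the set. These are quasi-copulas \cite{AlNeSc,GeQuRoSe}, and they satisfy four inequalities that Montes et al.\ \cite{MoMiPeVi} use as the definition of an \emph{imprecise copula}. It was asked in \cite{MoMiPeVi} (cf.\ also \cite{DiSaMeKl}) whether every imprecise copula arises from a set of copulas in this way.

Omladi\v{c} and Stopar \cite{OmSt} showed that the answer is negative in a strong sense: an imprecise copula may have no copula between its bounds \cite[Example 18]{OmSt}. They also characterized the pairs of quasi-copulas that enclose a copula \cite[Theorem 17]{OmSt}, and the pairs that are the envelopes of the copulas they enclose \cite[Theorem 19]{OmSt}. We prove all three results. The only theorem we use without proof is Tychonoff's, and the counterexample does not need it.

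The example of \cite{OmSt} is built on a mesh of $10\times10$ cells. Its upper bound is found by computing the main defect of the lower bound at every point of the mesh. The pair is then an imprecise copula by \cite[Theorem 7]{OmSt}, which rests on the theory of Dibala et al.\ \cite{DiSaMeKl}. Ko\v{s}ir, Perrone, and Stopar \cite{KoPeSt} recently gave further discrete examples, which are self-dual and come from alternating sign matrices of order $n\geqslant17$. We keep the obstruction discovered in \cite{OmSt}, a square with two holes. What is new is that the gap $B-A$ is constant at the interior points of the mesh. The four axioms then reduce to a statement about block sums of a matrix, and we arrange the negative entries in two crosses so that this statement is evident.

The existence criterion is proved in \cite{OmSt} by raising the lower bound point by point. The longest step \cite[Theorem 15]{OmSt} is to show that a function which cannot be raised any further is 2-increasing. This method was extended to several variables in \cite{OmSt2} and to more general bounds in \cite{KlKoMoOmSaSt}. We instead move \emph{both} bounds to a common value at each point, after which there is nothing left to show. The device is the one familiar from the one-step extension in the Hahn--Banach theorem and from Fourier--Motzkin elimination.

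The paper is organized as follows. Section \ref{sec:mesh} contains the definitions and the passage from a mesh to the unit square. The two criteria are proved in Section \ref{sec:exist}. The counterexample is given in Section \ref{sec:main}, which depends on Section \ref{sec:mesh} only.

\section{Imprecise copulas on a mesh and on the unit square}\label{sec:mesh}

In this section we fix the notation, mostly following \cite{OmSt}. Let $\II=[0,1]$. A \emph{mesh} is a set $\Delta=\delta_x\times\delta_y$, where $\delta_x$ and $\delta_y$ are finite subsets of $\II$ containing $0$ and $1$. We write $\DD$ for either $\II^2$ or a mesh, and add the word \emph{discrete} to the notions below in the second case. A \emph{rectangle} is a set $R=[x_1,x_2]\times[y_1,y_2]$, with $x_1\leqslant x_2$ and $y_1\leqslant y_2$, whose corners
\[
 \mathbf{a}=(x_1,y_1),\quad \mathbf{b}=(x_2,y_1),\quad \mathbf{c}=(x_2,y_2),\quad \mathbf{d}=(x_1,y_2)
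\]
belong to $\DD$. Its \emph{volume} with respect to $F\colon\DD\to\mathds{R}$ is
\[
 V_F(R)=F(\mathbf{a})+F(\mathbf{c})-F(\mathbf{b})-F(\mathbf{d}).
\]
The function $F$ is \emph{2-increasing} if all volumes are nonnegative. It satisfies the \emph{boundary conditions} if $F(x,0)=F(0,y)=0$, $F(x,1)=x$, and $F(1,y)=y$ at all such points of $\DD$. A \emph{copula} is a 2-increasing function that satisfies the boundary conditions. For a \emph{quasi-copula} one requires the boundary conditions, and nonnegative volume only for rectangles that meet the boundary of $\II^2$. We denote by $\CC(A,B)$ the set of copulas $C$ with $A\leqslant C\leqslant B$.

A pair $(A,B)$ of functions satisfying the boundary conditions is an \emph{imprecise copula} \cite{MoMiPeVi} if for every rectangle
\begin{description}
 \item[(IC1)] $A(\mathbf{a})+B(\mathbf{c})-A(\mathbf{b})-A(\mathbf{d})\geqslant0$;
 \item[(IC2)] $B(\mathbf{a})+A(\mathbf{c})-A(\mathbf{b})-A(\mathbf{d})\geqslant0$;
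 \item[(IC3)] $B(\mathbf{a})+B(\mathbf{c})-B(\mathbf{b})-A(\mathbf{d})\geqslant0$;
 \item[(IC4)] $B(\mathbf{a})+B(\mathbf{c})-A(\mathbf{b})-B(\mathbf{d})\geqslant0$.
\end{description}
In terms of the \emph{gap} $G=B-A$ the four left-hand sides are
\begin{equation}\label{eq:gap}
 V_A(R)+G(\mathbf{c}),\quad V_A(R)+G(\mathbf{a}),\quad V_B(R)+G(\mathbf{d}),\quad V_B(R)+G(\mathbf{b}).
\end{equation}

For a function $F$ on a mesh, let $F^{\mathrm{BL}}$ be its extension to $\II^2$ that is affine in each variable separately on every cell of the mesh. The following fact is part of \cite[Proposition 5]{OmSt}; we include a proof.

\begin{proposition}\label{prop:BL}
If $(A,B)$ is a discrete imprecise copula, then $(A^{\mathrm{BL}},B^{\mathrm{BL}})$ is an imprecise copula.
\end{proposition}

\begin{proof}
The boundary conditions are clearly preserved. Let $E$ be the left-hand side of one of \textbf{(IC1)}--\textbf{(IC4)} for the extended pair. For fixed $y_1,y_2$ we have $E=g(x_1)+h(x_2)$, where $g$ and $h$ are affine between consecutive points of $\delta_x$. So the region $0\leqslant x_1\leqslant x_2\leqslant1$ splits into rectangles and triangles with vertices in $\delta_x^2$, on each of which $E$ is affine. Hence we can move $(x_1,x_2)$ to one of these vertices without increasing $E$. After doing the same with $(y_1,y_2)$ we have a rectangle with corners in the mesh, and there $E\geqslant0$.
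\end{proof}

\section{Copulas between two given bounds}\label{sec:exist}

We first recall the functions $L$, $P_M$, and $P_O$ of \cite{OmSt}. For a rectangle $R$ with distinct corners, let the \emph{multiplicity} $m_R$ equal $1$ at $\mathbf{a}$ and $\mathbf{c}$, $-1$ at $\mathbf{b}$ and $\mathbf{d}$, and $0$ elsewhere. Let $\RR$ be the set of finite formal sums of such rectangles, with repetitions allowed; these are the formal disjoint unions of \cite{OmSt}. We extend $m_R$ and $V_F(R)$ to $\RR$ additively, so that $V_F(R)=\sum_{\y}m_R(\y)F(\y)$. For arbitrary real functions $A\leqslant B$ on $\DD$ put
\[
 L(R)=L^{(A,B)}(R)=\sum_{m_R(\y)>0}m_R(\y)B(\y)+\sum_{m_R(\y)<0}m_R(\y)A(\y),
\]
\[
 P_M(\x)=\inf_{m_R(\x)>0}\frac{L(R)}{m_R(\x)},\qquad
 P_O(\x)=\inf_{m_R(\x)<0}\frac{L(R)}{-m_R(\x)},
\]
where the infima are over $R\in\RR$ and $\inf\emptyset=+\infty$. As observed in \cite{KlKoMoOmSaSt}, the contribution of $\y$ to $L(R)$ is $\max\{m_R(\y)A(\y),m_R(\y)B(\y)\}$. Comparing term by term we get
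\begin{equation}\label{eq:L}
 L(R+S)\leqslant L(R)+L(S),\qquad\mbox{and}\qquad V_F(R)\leqslant L(R)\ \mbox{ if }A\leqslant F\leqslant B.
\end{equation}

We call $(A,B)$ \emph{admissible} if $A\leqslant B$ and $L(R)\geqslant0$ for all $R\in\RR$. To \emph{pin} the pair at a point $\x$ to a value $t\in[A(\x),B(\x)]$ means to replace both $A(\x)$ and $B(\x)$ by $t$, leaving all other values unchanged.

\begin{lemma}\label{lem:pin}
Let $(A,B)$ be admissible and $\x\in\DD$. The values $t$ for which the pair pinned at $\x$ to $t$ is admissible form the interval
\[
 J(\x)=\bigl[\max\{A(\x),B(\x)-P_M(\x)\},\ \min\{B(\x),A(\x)+P_O(\x)\}\bigr],
\]
and this interval is nonempty.
\end{lemma}

\begin{proof}
Fix $t\in[A(\x),B(\x)]$ and let $L_t$ be the function $L$ of the pinned pair. Then
\[
 L_t(R)=\begin{cases}
 L(R)-m_R(\x)\,(B(\x)-t), & \mbox{if } m_R(\x)\geqslant0;\\
 L(R)+m_R(\x)\,(t-A(\x)), & \mbox{if } m_R(\x)\leqslant0.
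 \end{cases}
\]
So $L_t\geqslant0$ if and only if $B(\x)-t\leqslant P_M(\x)$ and $t-A(\x)\leqslant P_O(\x)$. This is the first claim.

Now let $m_R(\x)=p>0$ and $m_S(\x)=-q<0$. The point $\x$ has multiplicity zero in $T=qR+pS$, so \eqref{eq:L}, applied to the pinned pair, gives
\[
 0\leqslant L(T)=L_t(T)\leqslant qL_t(R)+pL_t(S)=qL(R)+pL(S)-pq\,(B(\x)-A(\x)).
\]
Dividing by $pq$ and taking infima we obtain $P_M(\x)+P_O(\x)\geqslant B(\x)-A(\x)$, which is trivial if $R$ or $S$ does not exist. Since also $A(\x)\leqslant B(\x)$ and $P_M(\x),P_O(\x)\geqslant0$, neither term of the maximum exceeds either term of the minimum.
\end{proof}

\textbf{Remark.} The inequality $P_M+P_O\geqslant B-A$ and the choice of $T$ are due to \cite[Proposition 14]{OmSt}. A one-sided version of the first claim is \cite[Proposition 13]{OmSt}.

\begin{proposition}\label{prop:sandwich}
Let $A\leqslant B$ be real functions on $\DD$. There is a 2-increasing function $C$ with $A\leqslant C\leqslant B$ if and only if $(A,B)$ is admissible.
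\end{proposition}

\begin{proof}
If $C$ exists, then $L(R)\geqslant V_C(R)\geqslant0$ by \eqref{eq:L}. Conversely, let $(A,B)$ be admissible. The set $X=\prod_{\y\in\DD}[A(\y),B(\y)]$ is compact by Tychonoff's theorem, and for each rectangle $R$ with distinct corners the condition $V_F(R)\geqslant0$ defines a closed subset of $X$. So it suffices to satisfy finitely many of these conditions at once. Given finitely many rectangles, use Lemma \ref{lem:pin} to pin the pair at all their corners, one after another. The resulting pair $(A',B')$ is admissible, $A'\in X$, and $A'=B'$ at these corners. Hence $V_{A'}(R)=L^{(A',B')}(R)\geqslant0$ for each of the given rectangles.
\end{proof}

The next theorem contains Proposition 16, Theorem 17, and Theorem 19 of \cite{OmSt}.

\begin{theorem}\label{thm:criterion}
Let $A\leqslant B$ be quasi-copulas on $\DD$. Then $\CC(A,B)\neq\emptyset$ if and only if $L^{(A,B)}(R)\geqslant0$ for all $R\in\RR$. In that case $\{C(\x)\,;\,C\in\CC(A,B)\}=J(\x)$ for every $\x\in\DD$, and in particular
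\begin{description}
 \item[(a)] $B=\bigvee\CC(A,B)$ if and only if $B-A\leqslant P_O$ on $\DD$;
 \item[(b)] $A=\bigwedge\CC(A,B)$ if and only if $B-A\leqslant P_M$ on $\DD$.
\end{description}
\end{theorem}

\begin{proof}
Every function between $A$ and $B$ satisfies the boundary conditions, so the first claim is Proposition \ref{prop:sandwich}. The same proposition, applied to the pair pinned at $\x$ to $t$, shows that some $C\in\CC(A,B)$ has $C(\x)=t$ if and only if the pinned pair is admissible. By Lemma \ref{lem:pin} this means that $t\in J(\x)$. Claims \textbf{(a)} and \textbf{(b)} are read off the endpoints of $J(\x)$.
\end{proof}

\section{The main result}\label{sec:main}

We now construct the counterexample. For $s\in\{0,1\}$ consider the symmetric matrix
\[
N_s=\left[\begin{array}{c|rrrrr|c}
 s   & 1 & 1 & 1 & 1 & 1 & 1-s\\ \hline
 1   & 0 &-1 & 0 & 0 & 0 & 1\\
 1   &-1 & \mathbf{3} &-1 & 0 & 0 & 1\\
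 1   & 0 &-1 & 1 &-1 & 0 & 1\\
 1   & 0 & 0 &-1 & \mathbf{3} &-1 & 1\\
 1   & 0 & 0 & 0 &-1 & 0 & 1\\ \hline
 1-s & 1 & 1 & 1 & 1 & 1 & s
\end{array}\right].
\]
A \emph{block} is a possibly empty submatrix formed by consecutive rows and consecutive columns, and its \emph{mass} is the sum of its entries. Each entry $3$ forms a \emph{cross} with the four adjacent entries $-1$, which we call its \emph{arms}.

\begin{lemma}\label{lem:blocks}
Every block of $N_s$ has mass at least $-1$. A block that meets the first or last row or column has nonnegative mass.
\end{lemma}

\begin{proof}
All negative entries lie in the two crosses. A block containing two arms of a cross also contains its center, so each cross contributes at least $-1$ to any block. If a block meets both crosses, then it contains the entry $1$ in the middle of the matrix, and its mass is at least $-1-1+1$. This proves the first claim.

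Reading any row from either end, we find each $-1$ preceded by a positive entry, zeros aside. So all initial and final segments of rows have nonnegative sums, and by symmetry the same holds for columns. A block as in the second claim is a disjoint union of such segments.
\end{proof}

\begin{theorem}\label{thm:main}
There is an imprecise copula $(A,B)$ on $\II^2$ such that no copula $C$ satisfies $A\leqslant C\leqslant B$.
\end{theorem}

\begin{proof}
The row sums and the column sums of $N_s$ are $6,1,3,1,3,1,6$. Accordingly, let
\[
 (u_0,u_1,\ldots,u_7)=\tfrac{1}{21}\,(0,6,7,10,11,14,15,21),
\]
and define on the mesh $\{u_0,\ldots,u_7\}^2$
\[
 A(u_i,u_j)=\frac1{21}\sum_{k\leqslant i,\ l\leqslant j}(N_0)_{kl},\qquad
 B(u_i,u_j)=\frac1{21}\sum_{k\leqslant i,\ l\leqslant j}(N_1)_{kl}.
\]
Both functions satisfy the boundary conditions. The volume of $[u_i,u_{i'}]\times[u_j,u_{j'}]$ is $\frac1{21}$ times the mass of the block with rows $i+1,\ldots,i'$ and columns $j+1,\ldots,j'$. Since $N_0$ and $N_1$ differ only in their corners, the gap $G=B-A$ equals $\frac1{21}$ at all interior points of the mesh, and it is zero on the boundary.

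Let $R$ be a rectangle with corners in the mesh, and apply Lemma \ref{lem:blocks}. If $R$ meets the boundary of $\II^2$, then $V_A(R),V_B(R)\geqslant0$. If it does not, then $V_A(R),V_B(R)\geqslant-\frac1{21}$ and $G=\frac1{21}$ at all four corners. In both cases the expressions \eqref{eq:gap} are nonnegative. So $(A,B)$ is a discrete imprecise copula, and by Proposition \ref{prop:BL} it extends to an imprecise copula on $\II^2$.

Suppose that a copula $C$ lies between the extended bounds. Then $0\leqslant C-A\leqslant\frac1{21}$ on the mesh, so that $|V_C(R)-V_A(R)|\leqslant\frac2{21}$ for every rectangle $R$ with corners in the mesh. The square $K=[u_1,u_6]^2$ corresponds to the inner $5\times5$ block, of mass $-1$. It contains the disjoint squares $K_1=[u_2,u_3]^2$ and $K_2=[u_4,u_5]^2$, which correspond to the two entries $3$. As $C$ is 2-increasing, we get
\[
 \frac{-1+2}{21}\geqslant V_C(K)\geqslant V_C(K_1)+V_C(K_2)\geqslant\frac{3-2}{21}+\frac{3-2}{21},
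\]
that is, $1\geqslant2$, a contradiction.
\end{proof}

\bigskip
\begin{center}
 \textsc{Conclusion}
\end{center}

The proof of Theorem \ref{thm:main} shows what the axioms \textbf{(IC1)}--\textbf{(IC4)} overlook. They test one rectangle at a time, while the obstruction involves three rectangles: the square $K$ and its two holes. Theorem \ref{thm:criterion} says that testing all finite sums of rectangles is enough. The proofs of Lemma \ref{lem:pin} and Proposition \ref{prop:sandwich} use only that multiplicities are integer valued and finitely supported, so they apply unchanged to $k$-increasing functions of $n$ variables. In particular, the existence criterion for standardized functions in \cite[Section 3]{KlKoMoOmSaSt} holds without the assumption on discontinuities called Condition \textbf{S} there.

\end{document}
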